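\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Int}{\overline{\mathrm{Int}}}

\begin{document}

\title{A short proof that plane graphs without 4-cycles, 5-cycles and ext-triangular 7-cycles are 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steinberg's conjecture, that planar graphs with no 4-cycles and no 5-cycles are 3-colorable, is false. Jin, Kang, Schubert and Wang proved that it holds for plane graphs in which no 7-cycle is ext-triangular. In particular, it is enough to forbid 7-cycles, or 8-cycles, as well. We give a shorter, self-contained proof of their theorem and of its precoloring version. Short separating cycles are handled by peeling off one face at a time, and the discharging is reduced to one count of angles and a parity observation.
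\end{abstract}

\section{Introduction}

Steinberg conjectured in the 1970s that three colors suffice for any planar graph with no cycle of length 4 or 5. Erd\H{o}s asked whether they suffice when all lengths from 4 to some constant $k$ are forbidden (see \cite{Steinberg}). The answer is yes for $k=11$ by Abbott and Zhou \cite{AZ}, for $k=9$ by Borodin \cite{Borodin} and by Sanders and Zhao \cite{SZ}, and for $k=7$ by Borodin, Glebov, Raspaud and Salavatipour.

\begin{theorem}[\cite{BGRS}]\label{thm:47}
A planar graph is 3-colorable if none of its cycles has length 4, 5, 6 or 7.
\end{theorem}

The conjecture itself was refuted by Cohen-Addad et al.\ \cite{CHKLS}. However, forbidding one more length can be enough. For the length 7 this follows from work of Borodin et al.\ \cite{BGMR} and of Xu \cite{Xu}. Jin, Kang, Schubert and Wang \cite{JKSW} proved Theorem \ref{thm:main} below, which covers each of the lengths 7 and 8.

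Short proofs are known for weaker statements. For instance, Hamaker and Vatter \cite{HV} derive the case $k=8$ of Erd\H{o}s's question from the Kostochka--Yancey bound \cite{KY} on 4-critical graphs. The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{JKSW}. This paper simplifies it in three ways.
\begin{enumerate}[(1)]
\item One induction, which removes a face at a time, describes the interior of every short cycle in a minimal counterexample. The analysis of splitting paths of lengths 2, 3, 4 and 5 in \cite{JKSW} is not needed.
\item All reductions at faces of size at least 8 are justified by a single fact, Corollary \ref{cor:big}. The weak tetrads of \cite{JKSW} are not needed.
\item One assignment of angles replaces the six discharging rules. The total turn of a face disjoint from the outer cycle is even, and this removes most of the cases.
\end{enumerate}

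The framework is not new. Precoloring an outer cycle of length at most 11 comes from \cite{BGRS}. So do the reductions of tetrads, $MM$-faces and $M$-faces, of which Lemma \ref{lem:eight} contains variants. The reduction in Lemma \ref{lem:six} and the exceptional graphs in Lemma \ref{lem:patch} are from \cite{JKSW}. Counting angles and peeling off boundary faces are standard tools of small cancellation theory; see McCammond and Wise \cite{MW}. We prove everything we use, apart from Euler's formula and elementary facts on plane graphs.

\subsection{Notations and formulation of the main theorem}

Graphs are finite and simple, and colorings are proper. We write $d(v)$ for the degree of a vertex, $d(f)$ for the size of a face, and $|P|$ for the length of a path or cycle. The prefixes $k$, $k^+$ and $k^-$ mean that this number is exactly, at least and at most $k$. For a cycle $C$ of a plane graph, $\Int(C)$ is the subgraph drawn on or inside $C$. The cycle \emph{encloses} the vertices and faces strictly inside it.

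We call $C$ \emph{ext-triangular} if one of its edges lies in a triangle whose third vertex is outside $C$. Such a cycle is also ext-triangular in the sense of \cite{JKSW}, so the following statement includes the main theorem of that paper.

\begin{theorem}[\cite{JKSW}]\label{thm:main}
If a plane graph has no 4-cycle, no 5-cycle and no ext-triangular 7-cycle, then it is 3-colorable.
\end{theorem}

An ext-triangular 7-cycle and its triangle together contain an 8-cycle. This gives the following consequence.

\begin{corollary}
For $i\in\{7,8\}$, every planar graph with no cycle of length $4$, $5$ or $i$ is 3-colorable.
\end{corollary}

Let $\G$ be the class of plane graphs, connected or not, that satisfy the hypothesis of Theorem \ref{thm:main}. It is closed under taking subgraphs. If the exterior face of a graph is bounded by a cycle, this is the \emph{outer cycle}, and its length is the \emph{perimeter}. Its vertices are \emph{external} and all other vertices are \emph{internal}. Unless the exterior face is named, \emph{face} means bounded face.

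A \emph{disc} is a 2-connected member of $\G$ that has perimeter at most 11 and whose internal vertices have degree at least 3. To \emph{add an ear} is to join two external vertices by a new path in the exterior face, so that the face created has size 3 or 6 and at least half of its edges are new. The ear \emph{covers} the path formed by the old edges of this face. A new 3-face raises the perimeter by 1. A new 6-face raises it by 4, 2 or 0, according as one, two or three edges are covered.

A disc is a \emph{patch} if it is a cycle or arises from a patch by adding an ear. The outer cycle $D$ of a graph $G\in\G$ is \emph{good} if $|D|\le 11$ and the only patch in $G$ with outer cycle $D$ is $D$ itself. A good cycle has no chord, since a chord would cut off a 3- or 6-cycle and so give a patch with one ear. By looking at the last ear of a patch, we also see the following.
\begin{enumerate}
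\item[$(*)$] An outer $11^-$-cycle $D$ is good if every $6^-$-cycle other than $D$ has fewer than half of its edges on $D$.
\end{enumerate}

The statement that we prove by induction is this.

\begin{theorem}\label{thm:ext}
If $G\in\G$ has a good outer cycle $D$, then every 3-coloring of $D$ extends to a 3-coloring of $G$.
\end{theorem}

It contains the extension theorem of \cite{JKSW}, as we explain after Lemma \ref{lem:patch}. It implies Theorem \ref{thm:main} by the next lemma.

\begin{lemma}\label{lem:wrap}
If Theorem \ref{thm:ext} holds for graphs with fewer than $n$ internal vertices, then every $H\in\G$ with at most $n+1$ vertices is 3-colorable.
\end{lemma}

\begin{proof}
We may assume that $H$ has an edge $ab$ on its exterior face. Draw a new path of length 7 from $a$ to $b$ around $H$, so that together with $ab$ it forms the outer cycle. No $7^-$-cycle is created, so the new graph is in $\G$ and its outer cycle is good by $(*)$. It has at most $n-1$ internal vertices, and hence is 3-colorable.
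\end{proof}

A face is \emph{big} if its size is at least 6. An edge is \emph{triangular} if it lies on a 3-face. A \emph{bad vertex} is an internal 3-vertex on a 3-face, and a \emph{bad edge} is a triangular edge with two bad ends. Each end of a bad edge has exactly one neighbor off the triangle, its \emph{outer neighbor}.
\begin{enumerate}
\item[$(**)$] Let $uv$ be a bad edge. A 3-coloring of all vertices except $u$ and $v$ extends to $u$ and $v$ if their outer neighbors have different colors.
\end{enumerate}
Indeed, the triangle can be completed in two ways, and both fail only if the outer neighbors have the same color.

\section{The proof of Theorem \ref{thm:ext}}

Assume that the theorem fails. Choose a counterexample $G$ with the least number $n$ of internal vertices, with good outer cycle $D$ and a 3-coloring $\phi$ of $D$ that does not extend. Note that $D$ is good in every subgraph containing it.

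We may assume that $D$ is not a triangle. If it is, subdivide one of its edges five times and extend $\phi$ along the new path. This creates no $7^-$-cycle and no internal vertex, and the new outer cycle is good by $(*)$.

\subsection{Structural properties of the minimal counterexample $G$}

\begin{lemma}\label{lem:disc}
$G$ is a disc.
\end{lemma}

\begin{proof}
An internal $2^-$-vertex could be deleted and colored last. If $G$ is not 2-connected, then $G=G_1\cup G_2$, where $D\subseteq G_1$, $V(G_1)\ne V(G)$, and $G_1,G_2$ share at most one vertex. By minimality $\phi$ extends to $G_1$, and $G_2$ is 3-colorable by Lemma \ref{lem:wrap}. After a permutation of the colors of $G_2$, the two colorings agree.
\end{proof}

The next two lemmas hold for arbitrary discs.

\begin{lemma}\label{lem:local}
In a disc, no two triangles share an edge. If a 3-face shares an edge with a face $f$ of size between 6 and 10, then its third vertex is not on $f$. A 7-face has no triangular edge, and a 6-face has at most one.
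\end{lemma}

\begin{proof}
Two triangles with a common edge contain a 4-cycle. A 3-face $T$ cannot share two edges with $f$, as their common end would be an internal 2-vertex. So if the third vertex of $T$ is on $f$, then the two other edges of $T$ and the remaining edges of $f$ form two cycles of total length $d(f)+1\le 11$. The shorter one is a triangle sharing an edge with $T$, which is impossible.

It follows that a 7-face with a triangular edge would have an ext-triangular boundary. Finally, suppose that two 3-faces share edges with a 6-face. Their third vertices are distinct, as there is no 4-cycle. The union of the 6-face with one of them is then bounded by an ext-triangular 7-cycle.
\end{proof}

Let $m\in\{6,8\}$. An \emph{$m$-claw} consists of three faces, of sizes $3,6,m$, around a single internal vertex. An \emph{$m$-triclaw} consists of a 3-face whose vertices have degree 3 and are the only internal vertices, surrounded by faces of sizes $6,6,m$. Both have perimeter $m+3$ (see Figure \ref{fig:claw}).

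\begin{figure}[h]
\centering
\begin{tikzpicture}
\foreach \a in {90,130,...,410}{\draw (\a:1.2)--(\a+40:1.2); \fill (\a:1.2) circle (1.8pt);}
\foreach \a in {90,250,290}{\draw (0,0)--(\a:1.2);}
\fill (0,0) circle (1.8pt);
\begin{scope}[xshift=4.5cm]
\foreach \a in {90,130,...,410}{\draw (\a:1.2)--(\a+40:1.2); \fill (\a:1.2) circle (1.8pt);}
\foreach \a in {90,210,330}{\draw (\a:1.2)--(\a:0.45)--(\a+120:0.45); \fill (\a:0.45) circle (1.8pt);}
\end{scope}
\end{tikzpicture}
\caption{the 6-claw and the 6-triclaw.}\label{fig:claw}
\end{figure}

\begin{lemma}\label{lem:patch}
Every patch is of one of the following types:
\begin{enumerate}[(a)]
\item it has no internal vertex, and so its perimeter is $2+\sum_f (d(f)-2)$;
\item it is an $m$-claw or an $m$-triclaw with $m\in\{6,8\}$;
\item it has perimeter 11 and arises from a 6-claw or a 6-triclaw by adding an ear that covers two edges.
\end{enumerate}
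A patch that is not a cycle has perimeter at least 7. Moreover, it has a $6^-$-face with more than half of its edges on the outer cycle, or two 6-faces with three edges each on the outer cycle.
\end{lemma}

\begin{proof}
A cycle is of type (a). Let a patch $H$ arise from a patch $H'$ of one of the three types by an ear covering a path $R$. The inner vertices of $R$ become internal, so they have degree at least 3 in $H'$. We use Lemma \ref{lem:local} throughout.

First let $H'$ be of type (a). If $|R|=1$, then so is $H$. If $|R|=2$, then $H'$ has a chord and perimeter at most 9. Hence it consists of a 3-face and a 6- or 8-face, and $H$ is a claw. If $R=pqrs$, then chords at $q$ and $r$ show that $pq$, $qr$ and $rs$ lie on three different faces of $H'$. At most one of these is a 3-face, because they all border the new 6-face. By the perimeter formula, they are a 3-face and two 6-faces, and $H'$ has no other face. Say $rs$ lies on a 6-face of $H'$. Then the three faces of $H$ at $q$ form a 6-claw, and $H$ is of type (c).

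Now let $H'$ be of type (b) or (c). If $|R|\le 2$, then the perimeter grows, so $H'$ is a 6-claw or a 6-triclaw. Each of its 6-faces already has a triangular edge, so no 3-face can be added. As the perimeter is at most 11, $H$ is of type (c). If $|R|=3$, consider the arcs into which the $3^+$-vertices cut the outer cycle of $H'$. Their lengths are $1,4,m-2$ in an $m$-claw and $3,3,m-3$ in an $m$-triclaw, and the extra ear in (c) creates no new arc of length 1. The middle edge of $R$ is an arc, so it is the outer edge of the 3-face of a claw. The new ear turns this claw into a triclaw, and covers no edge of the extra ear if there is one. So $H$ has the same type as $H'$.

The bound on the perimeter is immediate from the list. For the last assertion, take the face created last in (a), a 6-face in a claw, two 6-faces in a triclaw, and the extra face in (c).
\end{proof}

In the terminology of \cite{JKSW}, the patches of type (b) give a claw or a triclaw of their outer cycle, and those of type (c) give a biclaw or a combclaw. So an outer $11^-$-cycle with none of these four structures becomes good once its chords are deleted. Theorem \ref{thm:ext} therefore shows that every 3-coloring of the subgraph induced by such a cycle extends, which is the extension theorem of \cite{JKSW}.

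\begin{lemma}\label{lem:peel}
The following hold in $G$.
\begin{enumerate}[(1)]
\item If $C\ne D$ is an $11^-$-cycle, then $\Int(C)$ is a patch. In particular, every triangle bounds a face.
\item Every $6^-$-cycle other than $D$ has fewer than half of its edges on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:disc}, $\Int(C)$ is a disc. We use induction on its number of faces, and may assume that there are at least two. Suppose that $C$ is good in $\Int(C)$. Then $C$ has no chord there, so it encloses a vertex. Also, $C$ passes through an internal vertex of $G$, since $D$ has no chord. By minimality we can extend $\phi$ to all vertices not enclosed by $C$, and then extend the coloring of $C$ to $\Int(C)$, a contradiction.

So $C$ is the outer cycle of some patch with an ear. The path covered by the last ear splits $C$ into a $6^-$-cycle $Z$, with at least half of its edges on $C$, and a cycle $C'$ with $|C'|\le |C|$. By induction, $\Int(Z)$ and $\Int(C')$ are patches, and the first is a single face by Lemma \ref{lem:patch}. Thus $\Int(C)$ arises from the patch $\Int(C')$ by adding an ear.

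(2) Let $Z$ be a cycle violating (2). It has at most three edges off $D$. Since $D$ has no chord, these form one path whose inner vertices are internal. This path splits $D$ into $Z$ and a cycle $C'$ with $|C'|\le|D|$. By (1), $Z$ bounds a face and $\Int(C')$ is a patch. So $G$ is a patch other than $D$, although $D$ is good.
\end{proof}

\begin{lemma}\label{lem:six}
No bad edge of $G$ lies on a 6-face.
\end{lemma}

\begin{proof}
Let $uv$ be a bad edge of a 6-face $f=[uvwxyz]$. By Lemma \ref{lem:peel}(2), the paths $wxy$ and $xyz$ are not both contained in $D$. By symmetry, assume that $wxy$ is not. Then $d(x)\ge 3$. By Lemma \ref{lem:local}, neither $wx$ nor $xy$ lies in a triangle.

Form $G'$ by deleting $u$ and $v$, identifying $w$ with $y$ through $f$, and merging $wx$ and $xy$ into one edge $e$. Call a path from $w$ to $y$ in $G-\{u,v\}$ a \emph{detour} if it uses neither $wx$ nor $xy$. Every cycle of $G'$ comes either from a cycle of $G$ or from a detour, of the same length.

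Let $Q$ be a detour with $|Q|\le 7$. It avoids $x$, since otherwise it would form with $wx$ and $xy$ two $6^+$-cycles of total length at most 9. So $C=Q\cup wxy$ is a $9^-$-cycle other than $D$. If $C$ encloses $f$, then it encloses $u$. Otherwise it encloses the faces across $wx$ and $xy$ from $f$, which are big and distinct. In neither case is the patch $\Int(C)$ of type (a), so it is a 6-claw or a 6-triclaw. Hence $|Q|=7$, and by Lemma \ref{lem:local} no triangle outside $C$ shares an edge with $C$.

Thus $G'$ is simple, all its $6^-$-cycles come from cycles of $G$, and no triangle contains $e$. The operation moves no vertex across a cycle, so neither kind of 7-cycle in $G'$ is ext-triangular. Therefore $G'\in\G$.

If $w$ and $y$ were both external, then $x$ would be internal, as $D$ has no chord, and $D$ would contain a detour of length at most 5. So $D$ is still the outer cycle of $G'$. Consider a $6^-$-cycle of $G'$, other than $D$, with at least half of its edges on $D$. By Lemma \ref{lem:peel}(2), it must be a 6-cycle with exactly three edges on $D$, one of which is $e$. An outer edge of a patch lies on only one face, so the last assertion of Lemma \ref{lem:patch} shows that $D$ is good in $G'$.

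By minimality, $\phi$ extends to $G'$. In the resulting coloring of $G-\{u,v\}$, the vertex $w$ has the color of $y$, which differs from that of $z$. By $(**)$, $\phi$ extends to $G$, a contradiction.
\end{proof}

A triclaw has a bad edge on a 6-face. So Lemmas \ref{lem:patch}, \ref{lem:peel} and \ref{lem:six} give the following.

\begin{corollary}\label{cor:big}
Let $C\ne D$ be an $11^-$-cycle of $G$ that encloses an $8^+$-face. Then $C$ encloses at most one vertex. If it also encloses a second big face, then $\Int(C)$ is an 8-claw.
\end{corollary}

\begin{lemma}\label{lem:identify}
Let $S$ be a nonempty set of internal vertices, and let $a,b\notin S$ be joined by a path whose inner vertices lie in $S$. If $G-S$ has no path of length at most 7 from $a$ to $b$, then $\phi$ extends to a 3-coloring of $G-S$ in which $a$ and $b$ have the same color.
\end{lemma}

\begin{proof}
Delete $S$ and identify $a$ with $b$ along the given path. They are not both external, since $|D|\le 11$, so $D$ remains the outer cycle. The new graph is simple, each of its $7^-$-cycles is a cycle of $G$, and no vertex has moved across such a cycle. Hence it lies in $\G$, and $D$ is good by Lemma \ref{lem:peel}(2) and $(*)$. Now apply minimality.
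\end{proof}

\begin{lemma}\label{lem:eight}
Let $f=[v_1\ldots v_\ell]$ be a face of $G$ with $8\le\ell\le 10$ and no external vertex. Then none of the following holds:
\begin{enumerate}[(1)]
\item $v_1v_2$ and $v_3v_4$ are bad edges, and $v_5$ is a bad vertex;
\item $\ell=8$, the edges $v_8v_1$, $v_1v_2$, $v_3v_4$, $v_4v_5$, $v_6v_7$ are triangular, $d(v_1)=d(v_4)=4$, and the other six vertices are bad;
\item $\ell=8$, and $v_1v_2$ and $v_6v_7$ are bad edges.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v_iv_{i+1}$ is triangular (indices modulo $\ell$), let $t_i$ be the third vertex of its 3-face. By Lemma \ref{lem:local}, $t_i$ is not on $f$. We apply Lemma \ref{lem:identify} with the following choices.
\[
\begin{array}{c|ccc}
 & S & a & b\\ \hline
(1) & \{v_1,\ldots,v_5\} & v_\ell & t_3\\
(2) & \{v_1,\ldots,v_8\} & t_8 & t_3\\
(3) & \{v_1,v_2,v_6,v_7\} & v_8 & v_4
\end{array}
\]
In (1) and (2), the required path is $av_1v_2v_3b$, and $a\ne b$ because there is no 4-cycle. In (3), we make the identification along a curve in $f$ instead of a path; the proof of Lemma \ref{lem:identify} is unchanged. Suppose that $G-S$ has a path $Q$ from $a$ to $b$ with $|Q|\le 7$.

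In (1) and (2), let $C$ be the $11^-$-cycle $Q\cup av_1v_2v_3b$. If $C$ enclosed $f$, it would enclose both $v_4$ and $v_5$, contrary to Corollary \ref{cor:big}. So it encloses the 3-face $[v_1v_2t_1]$. Hence it also encloses the faces $g$ and $h$ that border this 3-face along $t_1v_2$ and $t_1v_1$, respectively. They are big, and they are distinct because $d(t_1)\ge3$. The face $g$ has the two triangular edges $t_1v_2$ and $v_3t_3$, so $d(g)\ge 8$. By Corollary \ref{cor:big}, $\Int(C)$ is an 8-claw. Thus $t_1$ is an internal 3-vertex and $h$ is a 6-face. In (1), $t_1v_1$ is then a bad edge of $h$, contrary to Lemma \ref{lem:six}. In (2), $h$ has the two triangular edges $t_1v_1$ and $v_1t_8$, contrary to Lemma \ref{lem:local}.

In (3), follow $Q$ from $v_8$ until it first meets $\{v_3,v_4,v_5\}$. This subpath has length at most 6 unless it ends at $v_4$, so it forms an $11^-$-cycle with each of the two arcs of $f$ between its ends. One of these cycles encloses $f$. It then encloses $v_1,v_2$ or $v_6,v_7$, contrary to Corollary \ref{cor:big}.

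So in each case $\phi$ extends to $G-S$ with $a$ and $b$ of the same color $\alpha$. We reach a contradiction by coloring $S$.

(1) Color $v_5,v_4,v_3$ greedily in this order. Then $v_3$ does not have the color $\alpha$ of $v_\ell$, so $(**)$ applies to $v_1v_2$.

(2) Color $v_1$ differently from $t_8,t_1$, and $v_4$ differently from $t_3,t_4$, giving them distinct colors if possible. The triangles then determine the colors of $v_8,v_2,v_3,v_5$. If $v_1$ and $v_4$ have distinct colors, then $v_3$ gets the color of $v_1$, and $v_8$ gets the color of $v_4$. If not, then neither $t_1$ nor $t_4$ has color $\alpha$, so $v_2$ and $v_5$ get $\alpha$, while $v_3$ and $v_8$ do not. Either way, $v_2$ differs from $v_3$, and $v_5$ differs from $v_8$. Now $(**)$ applies to $v_6v_7$.

(3) Neither $v_3$ nor $v_5$ has the color $\alpha$ of $v_8$, so $(**)$ applies to both bad edges.
\end{proof}

\subsection{Counting angles in $G$}

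No two 3-faces share an edge, so every internal vertex lies on at least two big faces. Call it \emph{tight} if it lies on exactly two. The tight vertices are the bad vertices and the internal 4-vertices on two 3-faces.

Let $v$ be a vertex of a face $f$. Of the two edges of $f$ at $v$, suppose that $k$ are triangular and $j$ lie on $D$. Define the \emph{angle} of $f$ at $v$, in units of $30^\circ$, by the table below. The \emph{turn} is 6 minus the angle, and $\tau(f)$ is the sum of the turns of $f$.
\[
\begin{array}{l|cc}
 & \text{angle} & \text{turn}\\ \hline
f \text{ a 3-face} & 2 & 4\\
f \text{ big, } v \text{ external} & 1+2j & 5-2j\\
f \text{ big, } v \text{ tight} & 6-k & k\\
f \text{ big, } v \text{ internal and not tight} & 4-k & 2+k
\end{array}
\]

\begin{lemma}\label{lem:euler}
Some big face $f$ has $\tau(f)\le 11$.
\end{lemma}

\begin{proof}
At an internal vertex, each 3-face contributes 2 and lowers each of the two neighboring angles by 1. So the angles sum to $6\cdot 2$ if the vertex is tight, and to at least $4\cdot 3$ otherwise. At an external vertex of degree 2 the face is big, as $D$ is neither a triangle nor has a chord, so the angle is 5. At an external 3-vertex the angles sum to at least $2+3$, and at an external $4^+$-vertex to at least $2+1+2$.

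Write $V$ and $E$ for the numbers of vertices and edges of $G$. There are $2E-|D|$ angles, so
\[
\sum_f\tau(f)\le 6(2E-|D|)-12(V-|D|)-5|D| = 12(E-V)+|D|.
\]
By Euler's formula there are $E-V+1$ bounded faces. Since $|D|<12$, one of them has $\tau(f)<12$. It is big, because a 3-face has total turn 12.
\end{proof}

\begin{lemma}\label{lem:turn}
Every big face $f$ has $\tau(f)\ge 12$.
\end{lemma}

\begin{proof}
Suppose that $\tau(f)\le 11$. The turn of $f$ is 1 at a bad vertex and at least 2 at any other internal vertex. Let $s$ be the number of internal vertices of $f$ that are not bad. By Lemmas \ref{lem:local} and \ref{lem:six}, a 7-face has no bad vertex and a 6-face has at most one.

\emph{Case 1: $f$ has an external vertex.} The boundary of $f$ meets $D$ in $r\ge1$ disjoint paths, possibly single vertices. Along each of them, the turns sum to the number of vertices plus 4. Hence $\tau(f)\ge d(f)+4r+s$, which forces $r=1$ and $d(f)+s\le 7$. If $d(f)=7$, then $f$ has an internal vertex because $D$ has no chord, so $s\ge1$. If $d(f)=6$, then $f$ has at least three internal vertices by Lemma \ref{lem:peel}(2), so $s\ge 2$. Both are contradictions.

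\emph{Case 2: $f$ has no external vertex.} Each turn has the parity of $k$, and the values of $k$ count each triangular edge of $f$ twice. So $\tau(f)$ is even, and
\[
d(f)+s\le\tau(f)\le 10 .
\]
This excludes $d(f)\le 7$, where $s\ge5$. Thus $8\le d(f)\le 10$.

Exactly one of the two edges of $f$ at a bad vertex is triangular. So five consecutive bad vertices, read in a suitable direction, would form configuration (1) of Lemma \ref{lem:eight}. It follows that $s\ge 2$. Hence $d(f)=8$ and $s=2$, and both vertices that are not bad have turn 2. They split the six bad vertices into two runs, each with at most four and therefore at least two vertices.

A vertex with turn 2 either has $k=0$ or is a tight 4-vertex. If one of the two has $k=0$, label it $v_8$. Then $v_1v_2$ and $v_6v_7$ are bad edges, which is configuration (3). Otherwise both are tight 4-vertices. Each run is then entered and left along triangular edges, so it has an even number of vertices. The runs therefore have two and four vertices, which is configuration (2). Both contradict Lemma \ref{lem:eight}.
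\end{proof}

Lemmas \ref{lem:euler} and \ref{lem:turn} contradict each other. This proves Theorem \ref{thm:ext}, and with it Theorem \ref{thm:main}.

\end{document}
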